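\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Killing Vector Fields of Constant Length\\ and Folded Dynkin Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Wolf classified the Riemannian normal homogeneous spaces $G/H$, with $G$
compact and simple, on which a nonzero element of $\fg$ defines a Killing vector
field of constant length. We give a short proof of their theorem that uses only
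the basic theory of root systems. The second derivative of the length function
shows that the Dynkin diagram of $G$ folds onto that of $H$. Five kinds of folding
can arise, a reflection rules out two of them, and the other three give the odd
dimensional spheres and the spaces $SU(2n)/Sp(n)$.
\end{abstract}

\section{Introduction}

A Clifford--Wolf (CW) isometry of a Riemannian manifold is an isometry whose
displacement function is constant. J.~A.~Wolf \cite{W1962} proved that a complete
locally symmetric space is homogeneous exactly when the deck transformations of its
universal cover are CW isometries. That criterion does not extend to all
homogeneous universal covers; see Z.~Yan and H.~Zhang \cite{YZ2026} for normal
homogeneous counterexamples.
\smallskip

The infinitesimal counterpart of a CW isometry is a Killing vector field of
constant length, also called a {\em Clifford--Killing} or CK vector field.
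V.~N.~Berestovskii and Yu.~G.~Nikonorov \cite{BN2008} studied these systematically.
Here we consider them on a coset space $G/H$ of a compact connected simple Lie
group. An $\Ad(G)$--invariant inner product on $\fg$, restricted to
$\fm=\fh^\perp$, defines a {\em normal} Riemannian metric on $G/H$, unique up to
scale. Our purpose is to give a simple proof of the theorem of M.~Xu and
J.~A.~Wolf \cite[Theorem 1.1]{XW2016}, which we state with the list of pairs
$(\fg,\fh)$ included.

\begin{theorem}\label{main}
Let $M=G/H$ carry a normal Riemannian metric, where $G$ is a compact connected
simple Lie group, $H$ is a closed subgroup, and $0<\dim H<\dim G$. Some nonzero
$v\in\fg$ defines a CK vector field on $M$ if and only if $(\fg,\fh)$ is isomorphic
to one of
\begin{equation}\label{pairs}
(\mathfrak{so}(2n+2),\mathfrak{so}(2n+1)),\ n\geqq 2;\quad
(\mathfrak{su}(2n),\mathfrak{sp}(n)),\ n\geqq 3;\quad
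(\mathfrak{so}(7),\fg_2).
\end{equation}
In that case $M$ is complete and locally symmetric. Its universal Riemannian cover
is, respectively, a round sphere $S^{2n+1}$, the symmetric space $SU(2n)/Sp(n)$, or
a round sphere $S^7$.
\end{theorem}

The pair $(\mathfrak{su}(4),\mathfrak{sp}(2))$ appears in the list as
$(\mathfrak{so}(6),\mathfrak{so}(5))$. The excluded dimensions are trivial: either
$M$ is a point, or $H$ is finite and every $v\in\fg$ defines a CK vector field.
\smallskip

The proof in \cite{XW2016} takes the simple Lie algebras one at a time, finds the
candidates for $v$, and then determines $\fh$ for each candidate. Wolf, Podest\`a
and Xu \cite{WPX2017} later gave a much shorter argument, which rests on two
substantial results. The splitting theorem of Gori and Podest\`a \cite{GP2004}, for
compact K\"ahler manifolds with a moment map of constant norm, shows that $H$ is
transitive on the flag manifold $\Ad(G)v$. The list (\ref{pairs}) is then taken from
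Onishchik's classification \cite{O1962} of the subgroups transitive on a flag
manifold.
\smallskip

The proof below uses neither of those results, and it never has to determine $v$.
It needs only textbook facts about roots and Dynkin diagrams, and the familiar
transitive actions on spheres. The main point is Lemma \ref{second-derivative}. It
shows that roots of $\fg$ project to roots of $\fh$, and that two roots with the
same projection are never both nonzero at a conjugate of $v$. This is enough to read
off $(\fg,\fh)$ from the Dynkin diagram of $\fh$. Transitivity of $H$ on $\Ad(G)v$,
and the pairs in Onishchik's list, come out as by-products.
\smallskip

Several ingredients have precedents. Projecting roots to $\fh$ and reflecting $v$
are devices of \cite{XW2016}. The second derivative identity for a CK vector field
is in Nikonorov \cite[Lemma 2]{N2015}, where it is combined with root decompositions
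to restrict $v$. Passing from a projection of root systems to a map of Dynkin
diagrams, and recovering the pair from that map, follows the plan of Ressayre's
classification of spherical pairs of minimal rank \cite[Section 4]{R2010}, which
starts from a different hypothesis. No result of these papers is assumed here.
\smallskip

Section 2 fixes notation. In Section 3 we compare the roots of $\fg$ and $\fh$ in the
presence of a CK vector field. In Section 4 we list the possible Dynkin diagrams and
prove Theorem \ref{main}.

\section{Notation for normal homogeneous spaces}

Let $G$ and $H$ be as in Theorem \ref{main}, and let $P:\fg\to\fh$ be the orthogonal
projection. It commutes with $\ad(\fh)$. We extend $P$ linearly to $\fg_\C$\,, extend
$\ip{\cdot}{\cdot}$ to a Hermitian inner product, and write $X\mapsto\overline X$ for
conjugation of $\fg_\C$ over $\fg$. The Killing vector field defined by $v$ has
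squared length $|v|^2-|P\Ad(g^{-1})v|^2$ at $gH$. Therefore
\begin{equation}\label{CK}
v \text{ defines a CK vector field} \iff |Pu| \text{ is constant for } u\in\Ad(G)v.
\end{equation}
This condition depends only on $\fg$, $\fh$ and $v$.
\smallskip

Choose a Cartan subalgebra $\ft$ of $\fg$ such that $\ft\cap\fh$ is a Cartan
subalgebra of $\fh$. If $x\in\ft$ then $Px$ commutes with $\ft\cap\fh$, so it lies in
$\ft\cap\fh$. We write $x'=Px$ for $x \in \ft$. We view the root system $\Delta$ of
$\fg$ as a subset of $\ft$, with root spaces
$$
\fg_\alpha=\{E\in\fg_\C \mid [x,E]=i\ip{\alpha}{x}E \text{ for all } x\in\ft\}.
$$
In the same way $\fh$ has roots $\Delta'\subset\ft\cap\fh$ and root spaces
$\fh_\gamma\subset\fh_\C$\,. Both root systems are reduced, and the root spaces are
one dimensional. Let $W$ be the Weyl group of $\fg$, let $s_\alpha\in W$ be the
reflection in $\alpha$, and put $\alpha^\vee=2\alpha/|\alpha|^2$ for a root $\alpha$
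of either algebra. Since $\ft\cap\fh$ acts on $\fg_\alpha$ with weight $\alpha'$,
\begin{equation}\label{weights}
\fh_\gamma\subset{\sum}_{\alpha'=\gamma}\,\fg_\alpha \ \text{ for } \gamma\in\Delta',
\qquad\text{and}\qquad
P\fg_\alpha\subset\fh_{\alpha'} \ \text{ when } \alpha'\neq0.
\end{equation}
Here $\fh_{\alpha'}=0$ if $\alpha'\notin\Delta'$.
\smallskip

Call $E\in\fg_\alpha$ {\em normalized} if $|E|^2=2/|\alpha|^2$. By invariance of the
inner product, a normalized root vector satisfies
\begin{equation}\label{bracket}
[E,\overline E]=i|E|^2\alpha=i\alpha^\vee .
\end{equation}
The same definition and formula apply to $\fh$.
\smallskip

We use the isomorphism theorem \cite[\S14.2]{H1972} in the following form. In a
compact semisimple Lie algebra choose a normalized root vector $E_\alpha$ for each
simple root $\alpha$. Then the $E_\alpha$ and $\overline{E}_\alpha$ generate the
complexification. Given two compact simple Lie algebras with such choices, an
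isomorphism of their Dynkin diagrams extends to an isomorphism of the
complexifications that matches the $E_\alpha$ and matches the $\overline{E}_\alpha$\,.
That isomorphism commutes with conjugation, because it does so on generators, and so
it identifies the compact algebras.

\section{CK vector fields and the projection of roots}

Assume that $0\neq v\in\fg$ defines a CK vector field on $M$, and put
$$V=\ft\cap\Ad(G)v .$$
This set is nonempty and $W$--stable. It spans $\ft$ because $W$ is irreducible on
$\ft$. Call two roots $\alpha,\beta\in\Delta$ {\em exclusive} if
$$
\ip{\alpha}{u}\ip{\beta}{u}=0 \quad\text{for every } u\in V.
$$
The Weyl group preserves this relation.

\begin{lemma}\label{reflection}
{\rm (1)} Exclusive roots are orthogonal.

\noindent
{\rm (2)} If three roots are pairwise exclusive, then every root is orthogonal to at
least one of them.
\end{lemma}

\begin{proof}
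Given $\beta\in\Delta$, choose $u\in V$ with $\ip{\beta}{u}\neq0$. Then $u-s_\beta u$
is a nonzero multiple of $\beta$. So a root that is not orthogonal to $\beta$ is
nonzero on at least one of the two points $u,s_\beta u\in V$. Since $\beta$ is nonzero
on both, this proves (1). Among three such roots, two are nonzero on the same point.
This proves (2).
\end{proof}

The next lemma is the only place where we use the constant length hypothesis.

\begin{lemma}\label{second-derivative}
Let $\alpha,\beta\in\Delta$.

\noindent
{\rm (1)} If $e_\alpha\in\fg_\alpha$ is a unit vector, then
$|Pe_\alpha|=|\alpha'|/|\alpha|$. In particular, if $\alpha'\neq0$ then
$\alpha'\in\Delta'$ and $Pe_\alpha$ spans $\fh_{\alpha'}$\,.

\noindent
{\rm (2)} If $\alpha\neq\beta$ and $\alpha'=\beta'\neq0$, then $\alpha$ and $\beta$ are
exclusive, hence orthogonal.
\end{lemma}

\begin{proof}
Let $u\in V$ and $X\in\fg$. By (\ref{CK}), the function
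$s\mapsto|P\Ad(\exp sX)u|^2$ is constant. Its second derivative at $0$ gives
$$
0=|P[X,u]|^2+\ip{u'}{[X,[X,u]]}=|P[u,X]|^2-\ip{[u',X]}{[u,X]}.
$$
The operators $\ad(u)$ and $\ad(u')$ are skew and commute, so the form
$\ip{[u',X]}{[u,Y]}$ is symmetric on $\fg$. Polarizing, we get
$$
\ip{P[u,X]}{P[u,Y]}=\ip{[u',X]}{[u,Y]}
$$
for all $X,Y\in\fg$, and hence for all $X,Y\in\fg_\C$\,. On unit root vectors
$X=e_\alpha$ and $Y=e_\beta$ this reads
\begin{equation}\label{key}
\ip{\alpha}{u}\ip{\beta}{u}\ip{Pe_\alpha}{Pe_\beta}
 =\ip{\alpha'}{u}\ip{\beta}{u}\,\delta_{\alpha\beta}\,.
\end{equation}

Take $\beta=\alpha$ and choose $u\in V$ with $\ip{\alpha}{u}\neq0$. By (\ref{key}), the
vector $|Pe_\alpha|^2\alpha-\alpha'$ is orthogonal to $u$, and likewise to
$s_\alpha u$. So it is orthogonal to $\alpha$, which says that
$|Pe_\alpha|^2|\alpha|^2=|\alpha'|^2$. With (\ref{weights}) this proves (1).

In (2), $Pe_\alpha$ and $Pe_\beta$ span the same line $\fh_{\alpha'}$\,, so
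$\ip{Pe_\alpha}{Pe_\beta}\neq0$. Now (\ref{key}) says that $\alpha$ and $\beta$ are
exclusive, and Lemma \ref{reflection}(1) applies.
\end{proof}

\begin{lemma}\label{nonzero}
If $\alpha\in\Delta$ then $\alpha'\neq0$. Thus $P$ maps $\Delta$ onto $\Delta'$.
\end{lemma}

\begin{proof}
Some root has nonzero projection, because $\ft\cap\fh\neq0$. Suppose that some other
root projects to $0$. As $\Delta$ is irreducible, there are roots $\alpha,\beta$ with
$\alpha'=0$, $\beta'\neq0$ and $k=\ip{\alpha}{\beta^\vee}\neq 0$. Replacing $\alpha$ by
$-\alpha$ if necessary, we have $k>0$. The root $-s_\beta\alpha=k\beta-\alpha$ projects
to $k\beta'$. So $\beta'$ and $k\beta'$ both belong to $\Delta'$, and $k=1$. Now
$\beta-\alpha$ and $\beta$ are distinct roots with the same nonzero projection, but
$\ip{\beta-\alpha}{\beta^\vee}=1$. This contradicts Lemma \ref{second-derivative}(2).
Surjectivity follows from (\ref{weights}).
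\end{proof}

By Lemma \ref{nonzero} there is an $x\in\ft\cap\fh$ on which no root of $\fg$
vanishes. It defines positive systems in $\Delta$ and $\Delta'$, and $\alpha$ is
positive exactly when $\alpha'$ is. Let $\Pi$ and $\Pi'$ be the corresponding sets of
simple roots. For each $\gamma\in\Delta'$ choose a normalized vector
$F_\gamma\in\fh_\gamma$\,, and use (\ref{weights}) to write
\begin{equation}\label{F}
F_\gamma={\sum}_{\alpha'=\gamma}\,E_\alpha \qquad\text{with } E_\alpha\in\fg_\alpha\,.
\end{equation}

\begin{proposition}\label{folding}
{\rm (1)} Every $E_\alpha$ is normalized, and
$\gamma^\vee=\sum_{\alpha'=\gamma}\alpha^\vee$ for $\gamma\in\Delta'$.

\noindent
{\rm (2)} A root $\alpha$ belongs to $\Pi$ if and only if $\alpha'$ belongs to $\Pi'$.

\noindent
{\rm (3)} $\fh$ is semisimple, so $\fh_\C$ is generated by the $F_\gamma$ and
$\overline{F}_\gamma$ with $\gamma\in\Pi'$.
\end{proposition}

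\begin{proof}
(1) Let $\alpha'=\gamma$. By Lemma \ref{second-derivative}(1),
$$
|E_\alpha|=|\ip{F_\gamma}{e_\alpha}|=|\ip{F_\gamma}{Pe_\alpha}|
 =|F_\gamma|\,|\gamma|/|\alpha|=\sqrt2/|\alpha| .
$$
Now take the $\ft_\C$--component of $[F_\gamma,\overline{F}_\gamma]=i\gamma^\vee$, using
(\ref{F}) and (\ref{bracket}).

(2) We may assume that $\alpha$ is positive. If $\alpha$ is a sum of two positive roots,
then so is $\alpha'$. Conversely, if $\alpha'=\gamma_1+\gamma_2$ with
$\gamma_1,\gamma_2\in\Delta'$ positive, then $F_{\alpha'}$ is a multiple of
$[F_{\gamma_1},F_{\gamma_2}]$. Its component $E_\alpha$ is nonzero, so (\ref{F}) shows
that $\alpha=\alpha_1+\alpha_2$ for positive roots with $\alpha_j'=\gamma_j$\,.

(3) Since $\Pi$ spans $\ft$, its projection $\Pi'$ spans $\ft\cap\fh$. So $\fh$ has
trivial center.
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the assumptions of Section 3. Let $\Gamma$ and $\Gamma'$ be the Dynkin diagrams
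of $\fg$ and $\fh$. By Proposition \ref{folding}, $\alpha\mapsto\alpha'$ maps the
vertices of $\Gamma$ onto those of $\Gamma'$. We say that $\alpha$ lies {\em over}
$\alpha'$. This map is not injective, for otherwise $\fh_\C$ would contain all the
generators $E_\alpha=F_{\alpha'}$ and $\overline{E}_\alpha$\,, $\alpha \in \Pi$, of
$\fg_\C$\,.

\subsection{The five foldings}

For $\alpha\in\Pi$ and $\delta\in\Pi'$, Proposition \ref{folding} gives
\begin{equation}\label{cartan}
\ip{\alpha'}{\delta^\vee}=\ip{\alpha}{\delta^\vee}
 ={\sum}_{\beta\in\Pi,\ \beta'=\delta}\,\ip{\alpha}{\beta^\vee}.
\end{equation}
If $\delta\neq\alpha'$, each term on the right is an integer $\leqq0$. Also, by Lemma
\ref{second-derivative}(2), adjacent vertices of $\Gamma$ have distinct images. This has
two consequences.
\begin{description}
\item{\rm (a)} Adjacent vertices of $\Gamma$ lie over adjacent vertices of $\Gamma'$. In
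particular $\Gamma'$ is connected, so it is a tree with at most one multiple edge.
\item{\rm (b)} If $\ip{\alpha'}{\delta^\vee}=-1$, then $\alpha$ has exactly one neighbor
$\beta$ over $\delta$, and $\ip{\alpha}{\beta^\vee}=-1$.
\end{description}

Delete the multiple edge of $\Gamma'$, if there is one, together with all edges of
$\Gamma$ over it. Both Cartan integers of a single edge are $-1$. So (a) and (b) say that
what remains of $\Gamma$ has only single edges and is a covering space of what remains of
$\Gamma'$. The components of the latter are trees, so the former is a disjoint union of
copies of them. If $\Gamma'$ had no multiple edge, the connected diagram $\Gamma$ would be
one copy of $\Gamma'$, which we have excluded.
\smallskip

Thus $\Gamma'$ consists of a chain $L$ of long roots and a chain $S$ of short roots, joined
by an edge from $\delta\in L$ to $\gamma\in S$. Here $\ip{\gamma}{\delta^\vee}=-1$ and
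$\ip{\delta}{\gamma^\vee}=-m$, with $m=2$ or $3$. By (b), exactly one edge of $\Gamma$ leaves
each copy of $S$, and it ends in a copy of $L$. Since $\Gamma$ is connected, there is only
one copy of $L$. There are then $k\geqq2$ copies of $S$, as the map is not injective. Let
$\beta$ be the vertex over $\delta$, and let $\alpha_1,\dots,\alpha_k$ be the vertices over
$\gamma$. By (b) and (\ref{cartan}),
$$
\ip{\alpha_j}{\beta^\vee}=-1,\qquad \ip{\beta}{\alpha_j^\vee}=-m_j<0,\qquad
m_1+\cdots+m_k=m .
$$
So $\Gamma$ and its map to $\Gamma'$ are determined by $\Gamma'$ and a partition of $m$ into
at least two parts. The possibilities are
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|c|c|}\hline
\fh & \mathfrak{b}_n\ (n\geqq2) & \mathfrak{c}_n\ (n\geqq3) & \fg_2 & \fg_2 & \mathfrak{f}_4\\ \hline
m & 1+1 & 1+1 & 1+2 & 1+1+1 & 1+1\\ \hline
\fg & \mathfrak{d}_{n+1} & \mathfrak{a}_{2n-1} & \mathfrak{b}_3 & \mathfrak{d}_4 & \mathfrak{e}_6\\ \hline
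\end{array}
\end{equation}
where $\mathfrak{d}_3=\mathfrak{a}_3$\,.

\subsection{The cases $(\mathfrak{d}_4,\fg_2)$ and $(\mathfrak{e}_6,\mathfrak{f}_4)$}

In the last two columns of (\ref{table}), $\beta$ has three neighbors in $\Gamma$. We claim
that they are pairwise exclusive. For $\mathfrak{d}_4$ all three lie over $\gamma$, so this is
Lemma \ref{second-derivative}(2). For $\mathfrak{e}_6$ two of them lie over $\gamma$, and those
two are exclusive. But $W$ is transitive on pairs of orthogonal roots of $\mathfrak{e}_6$\,,
since all roots are conjugate and those orthogonal to a given root form a subsystem of type
$\mathfrak{a}_5$\,. So any two orthogonal roots are exclusive, and the claim follows.

No neighbor of $\beta$ is orthogonal to $\beta$, so the claim contradicts Lemma
\ref{reflection}(2). These two cases do not occur, and we arrive at the following.

\begin{proposition}\label{unique}
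If a nonzero $v\in\fg$ defines a CK vector field on $M$, then $\fh$ has type
$\mathfrak{b}_n$ $(n\geqq2)$, $\mathfrak{c}_n$ $(n\geqq3)$ or $\fg_2$\,, and the type of $\fh$
determines the pair $(\fg,\fh)$ up to isomorphism.
\end{proposition}

\begin{proof}
Only the first three columns of (\ref{table}) remain, and there the type of $\fh$ determines
the map $\Gamma\to\Gamma'$. Given two pairs with the same map, the isomorphism theorem
identifies the two algebras $\fg$ so that the normalized vectors $E_\alpha$\,, $\alpha\in\Pi$,
correspond. By (\ref{F}) and Proposition \ref{folding}(2), the $F_\gamma$\,, $\gamma\in\Pi'$,
correspond as well. By Proposition \ref{folding}(3), so do the subalgebras $\fh$.
\end{proof}

\subsection{The remaining cases}

Each pair in (\ref{pairs}) does admit a nonzero CK vector field.
\begin{description}
\item{\rm (1)} For $SO(2n+2)/SO(2n+1)$, take for $v$ an orthogonal complex structure on
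$\R^{2n+2}$. The field $\xi\mapsto v\xi$ has constant length on the unit sphere.
\item{\rm (2)} For $SU(2n)/Sp(n)$, take the orbit of matrices $i(2n\,\xi\xi^*-I)$, where $\xi$
runs over the unit vectors of $\C^{2n}$. The group $Sp(n)$ is transitive on those vectors.
\item{\rm (3)} For $SO(7)/G_2$\,, take the orbit of matrices $\xi\eta^{t}-\eta\xi^{t}$, where
$(\xi,\eta)$ runs over the orthonormal pairs in $\R^7$. The group $G_2$ is transitive on those
pairs, because $G_2/SU(3)=S^6$ and $SU(3)$ is transitive on $S^5$.
\end{description}
In (2) and (3), $H$ is transitive on the adjoint orbit and $P$ commutes with $\Ad(H)$, so
(\ref{CK}) holds. These examples realize every type of $\fh$ allowed by Proposition
\ref{unique}. By that proposition they are the only pairs.
\smallskip

Let $\widetilde G$ be the universal covering group of $G$, and $\widetilde H$ its connected
subgroup with Lie algebra $\fh$. The universal Riemannian cover of $M$ is
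$\widetilde G/\widetilde H$ with a normal metric, so it is one of
$$
Spin(2n+2)/Spin(2n+1)=S^{2n+1},\quad SU(2n)/Sp(n),\quad Spin(7)/G_2=S^7 .
$$
In each case the isotropy representation is irreducible, so the invariant metric is unique up
to scale. It is therefore a round metric on the spheres and a symmetric metric on
$SU(2n)/Sp(n)$. Hence $M$ is locally symmetric, and it is complete because it is compact. This
proves Theorem \ref{main}. \hfill$\square$
\medskip

{\em Remark.} The transitivity used in \cite{WPX2017} can also be read from Section 3. Let
$u\in V$. The complexification of $[\fg,u]$ is spanned by the $e_\alpha$ with
$\ip{\alpha}{u}\neq0$. Their projections $Pe_\alpha$ are nonzero by Lemmas
\ref{second-derivative} and \ref{nonzero}, and mutually orthogonal by (\ref{key}). So
$\fm\cap[\fg,u]=0$, which means that $\fh$ and the centralizer of $u$ span $\fg$. Thus
$\Ad(H)u$ is open and closed in $\Ad(G)v$, and equals it. Conversely, transitivity of $H$ on
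$\Ad(G)v$ implies (\ref{CK}). So the proof above also recovers Onishchik's list of the pairs
$(\fg,\fh)$, with $\fg$ simple and $\fh\neq\fg$, for which $H$ is transitive on a nonzero
adjoint orbit.

\end{document}
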